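\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\frac{3}{2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sym}{\mathfrak{S}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Enyang's Presentation]{A Short Proof and a Correction of Enyang's
Presentation for Partition Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partition algebras; Jucys--Murphy elements; reflections; presentation.}

\begin{abstract}
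We give a short proof of Enyang's relations for the partition algebras, and of
his theorem that a certain recursion produces the Jucys--Murphy elements of
Halverson and Ram. On tensor space, each of his five--term recursions is the
formula for a transposition as a reflection, and the relations follow from this.
We also show that for $k\ge3$ the published relations do not present the $k$th
partition algebra. They do so once $k-2$ explicit relations are added, and no
smaller number suffices.
\end{abstract}

\maketitle

\section{Introduction}

The partition algebra $A_k(n)$ originates in the study of the Potts model by
Martin~\cite{Ma94} and Jones~\cite{Jo}. It acts on the $k$th tensor power of the
permutation module of the symmetric group $\Sym_n$, where its image is the
centraliser of $\Sym_n$. Martin~\cite{Ma00} interleaved these algebras with
algebras $A_{k+\half}(n)$, which do the same for $\Sym_{n-1}$. Halverson and
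Ram~\cite{HR} defined Jucys--Murphy elements for the resulting tower by sums of
diagrams. A presentation by simple transpositions $s_i$ and contractions $p_t$ is
due to them and to East~\cite{Ea}.

Enyang~\cite{En1} found a recursion for the Jucys--Murphy elements which also
produces involutions $\sigma_r$. His main theorem is a presentation in terms of
the $\sigma_r$ and the $p_t$ \cite[Theorem~4.1]{En1}. It rests on computations
with products of generators which fill most of \cite[\S\S3--4]{En1}. From it he
derived the action of his elements on tensor space, their agreement with those of
Halverson and Ram \cite[Theorem~5.5]{En1}, and later a seminormal
form~\cite{En2}. Brundan and Vargas~\cite{BV} recovered the recursion by string
calculus, after constructing an affine partition category inside Khovanov's
Heisenberg category and realising the partition category as a quotient of it.
Creedon and De~Visscher \cite[\S2.2]{CD} remarked that the action on tensor space
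accounts for the simple form of Enyang's relations.

In this paper we compute the action first, directly from the recursion. The
computation consists of matching terms with the identity
\begin{equation}\label{intro}
(a\,b)\,v_c=v_c+(\delta_{ca}-\delta_{cb})(v_b-v_a),
\end{equation}
which says that a transposition acts on the permutation module as a reflection.
Each $\sigma_r$ turns out to permute the standard basis of tensor space, and the
relations can then be read off. No auxiliary category is needed, and of
Schur--Weyl duality we use only the elementary half, faithfulness for large $n$.
The formulae for the action are Enyang's \cite[Propositions~5.2 and~5.3]{En1},
and testing an identity at infinitely many $n$ is a standard device, used in
\cite{HR,En1,BV}. What is new is the direct derivation. We quote two results,
both of which are also taken as known in~\cite{En1}: the presentation of
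Halverson--Ram and East, and, for the final comparison only, the action of the
central elements of~\cite{HR}.

The statement of \cite[Theorem~4.1]{En1} needs a correction: \emph{as an abstract
presentation it is false for $k\ge3$}. The argument given there shows that the
listed relations hold in the partition algebra and that they imply the relations
of Halverson and Ram. We reprove both facts. But the listed relations do not force
the $\sigma_r$ to lie in the subalgebra generated by the $s_i$ and the $p_t$. The
missing relations are once again~\eqref{intro}, and with them the theorem holds
for all $k$, over $\mathbb{Z}[z]$ and with the same generators. Applications which
use only the validity of Enyang's relations are unaffected.

In \S\ref{algebras} we fix notation and describe tensor space. In \S\ref{jm} we
compute the action of the recursively defined elements and deduce their
commutation properties. In \S\ref{presentation} we prove the corrected
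presentation and show that the number of added relations is minimal. In
\S\ref{duality} we compare the two definitions of the Jucys--Murphy elements.

\section{The Partition Algebras}\label{algebras}

Throughout, $i,j,k$ are integers, $r,t$ lie in $\half\mathbb{Z}$, and
$R=\mathbb{Z}[z]$. A \emph{diagram} is a set partition of a top row $1,\dots,k$
and a bottom row $1',\dots,k'$ of vertices. The partition algebra $\A_k=\A_k(z)$
has the diagrams as an $R$--basis. To form $\rho_1\rho_2$, stack $\rho_1$ on
$\rho_2$ and erase the middle row, with a factor $z$ for each component contained
in that row. The diagrams in which $k$ and $k'$ share a block span a subalgebra
$\A_{k-\half}$, and adjoining the block $\{k,k'\}$ embeds $\A_{k-1}$ in
$\A_{k-\half}$. Define diagrams by listing their blocks other than those of the
form $\{j,j'\}$:
\[
s_i:\ \{i,(i+1)'\},\{i+1,i'\};\qquad
p_i:\ \{i\},\{i'\};\qquad
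p_{i+\half}:\ \{i,i+1,i',(i+1)'\}.
\]
In a presentation, each relation is imposed for all indices for which its terms
are defined.

\begin{theorem}[{\cite[Theorem~1.11]{HR}, \cite[Theorem~36 and \S6.3]{Ea}}]
\label{hr}
The unital $R$--algebra $\A_k$ has generators $s_1,\dots,s_{k-1}$ and $p_t$
$(1\le t\le k)$, with the following defining relations.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $s_i^2=1$;\quad $s_is_j=s_js_i$ if $|i-j|\ge2$;\quad
$s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$.
\item
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p_i^2=zp_i$ and $p_{i+\half}^2=p_{i+\half}$.
\item $s_ip_{i+\half}=p_{i+\half}s_i=p_{i+\half}$.
\item $s_ip_ip_{i+1}=p_ip_{i+1}s_i=p_ip_{i+1}$.
\end{enumerate}
\item
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p_rp_t=p_tp_r$ if $|r-t|\ge1$.
\item $s_ip_t=p_ts_i$ if $t\le i-1$ or $t\ge i+2$.
\item $s_ip_is_i=p_{i+1}$.
\item $s_ip_{i-\half}s_i=s_{i-1}p_{i+\half}s_{i-1}$.
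\end{enumerate}
\item $p_tp_{t\pm\half}p_t=p_t$.
\end{enumerate}
\end{theorem}

Let $V=\mathbb{C}^n$. We call its basis vectors $v_1,\dots,v_n$ \emph{letters},
denote them by $a,b,c,d$, and write tensor products by juxtaposition. Thus the
words of length $k$ form a basis of $V^{\otimes k}$. The algebra $\A_k$ acts on
$V^{\otimes k}$ on the left, with $z$ acting as $n$, as follows
\cite{Jo}, \cite[\S3]{HR}. Write a word $y$ along the top row of $\rho$ and a
word $w$ along the bottom row. The coefficient of $y$ in $\rho(w)$ is $1$ if this
labelling is constant on every block, and $0$ otherwise. For $u$ of length $i-1$
this gives
\[
s_i(uab)=uba,\qquad p_i(ua)=\sum_c uc,\qquad
p_{i+\half}(uab)=\delta_{ab}\,uab,
\]
any later letters being left alone. The action commutes with the diagonal action
of $\Sym_n$, and elements of $\A_{i-\half}$ change no letter in a position
$\ge i$.

\begin{lemma}\label{faithful}
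Let $x\in\A_k$, or more generally $x\in\mathbb{C}[z]\otimes_R\A_k$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $x$ acts as zero on $V^{\otimes k}$ for all $n\ge2k$, then $x=0$.
\item If $x$ preserves each subspace $V^{\otimes(k-1)}a$ for all $n\ge2k$, then
every diagram occurring in $x$ lies in $\A_{k-\half}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho$ occurs in $x$, with coefficient $f(z)\ne0$, and that no proper
refinement of $\rho$ occurs. Choose $n\ge2k$ with $f(n)\ne0$, and label the blocks
of $\rho$ by distinct letters. The corresponding matrix entry of $x$ is
$f(n)\ne0$, which proves~(1). Under the hypothesis of~(2), $k$ and $k'$ must
therefore share a block of $\rho$. Every diagram occurring in $x$ is a coarsening
of some such $\rho$, so~(2) follows.
\end{proof}

We use part~(1) without further mention to check identities on words. For example,
\begin{equation}\label{plocal}
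p_t\in\A_t\qquad\text{and}\qquad p_t\text{ commutes with }\A_{t-1},
\end{equation}
because $\A_{i-1}$ and $p_i$ act on different positions, and $\A_{i-\half}$ changes
neither of the two letters that $p_{i+\half}$ compares.

\section{Jucys--Murphy Elements}\label{jm}

We recall the definition in \cite[(3.1)--(3.4)]{En1}. Start from $L_\half=0$,
$L_1=p_1$, $\sigma_{\thalf}=1$ and $\sigma_2=s_1$. For $i\ge1$, put
\begin{align}
L_{i+1}&=s_iL_is_i+p_{i+\half}L_ip_{i+1}p_{i+\half}-s_iL_ip_{i+\half}
+\sigma_{i+1}-p_{i+\half}L_is_i,\label{rec1}\\
L_{i+\half}&=s_iL_{i-\half}s_i-L_ip_{i+\half}+p_{i+\half}L_ip_ip_{i+\half}
-p_{i+\half}L_i+\sigma_{i+\half}.\label{rec2}
\end{align}
For $i\ge2$, put
\begin{equation}\label{rec3}
\sigma_{i+\half}=s_{i-1}s_i\sigma_{i-\half}s_is_{i-1}+X_i,\qquad
\sigma_{i+1}=s_{i-1}s_i\sigma_is_is_{i-1}+s_iX_i,
\end{equation}
where, with the abbreviations $e=p_{i-\half}$ and $L=L_{i-1}$,
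\begin{equation}\label{rec4}
X_i=eLs_ies_i+s_ieLs_ie-eLs_{i-1}p_{i+\half}p_ie-s_iep_ip_{i+\half}s_{i-1}Les_i.
\end{equation}
If $\sigma_i=s_{i-1}\sigma_{i-\half}$, then the braid relation gives
$s_{i-1}s_i\sigma_i=s_is_{i-1}s_i\sigma_{i-\half}$. Hence, by induction,
\begin{equation}\label{ssigma}
\sigma_{i+1}=s_i\sigma_{i+\half}\qquad(i\ge1).
\end{equation}

Write $w^{ab}$ for the image of a word $w$ under the transposition $(a\,b)$, where
$(a\,a)=1$. In this notation~\eqref{intro} becomes the five--term identity
\begin{equation}\label{reflection}
c^{ab}=c+(\delta_{ca}-\delta_{cb})(b-a).
\end{equation}

\begin{proposition}\label{action}
If $i\ge1$ and $u$ is a word of length $i-1$, then
\begin{align}
\sigma_{i+\half}(uab)&=u^{ab}ab,&\sigma_{i+1}(uab)&=(uab)^{ab}=u^{ab}ba,
\label{actsigma}\\
L_{i-\half}(ua)&=\sum_c(u-u^{ac})a,&L_i(ua)&=\sum_c(ua)^{ac}=\sum_cu^{ac}c.
\label{actL}
\end{align}
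\end{proposition}

\begin{proof}
For $i=1$ the word $u$ is empty and the formulae are the initial values. We show
that the four formulae for one index imply those for the next. We shall use
\begin{equation}\label{rules}
p_{i+\half}p_i(uab)=ubb,\qquad p_{i+\half}p_{i+1}(uab)=uaa,\qquad
p_{i+\half}L_i(uab)=u^{ab}bb,
\end{equation}
the last of which is available as soon as~\eqref{actL} is known for the index $i$.

\emph{The elements $\sigma_r$.} Assume the formulae for $i-1$, and let $u$ have
length $i-2$. The element $s_is_{i-1}$ sends $ucab$ to $uabc$, so
\begin{equation}\label{first}
s_{i-1}s_i\sigma_{i-\half}s_is_{i-1}(ucab)=u^{ab}cab.
\end{equation}
We have $e(ucab)=\delta_{ca}\,uaab$ and $es_i(ucab)=\delta_{cb}\,ubba$. Each of
the four products in~\eqref{rec4}, read from right to left, begins with one of
these steps. By~\eqref{rules} they continue as follows, with the scalar factor
recorded on the left:
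\begin{align*}
\delta_{cb}:\quad&ubba\xmapsto{s_i}ubab\xmapsto{eL}u^{ab}aab,\\
\delta_{ca}:\quad&uaab\xmapsto{s_i}uaba\xmapsto{eL}u^{ab}bba
 \xmapsto{s_i}u^{ab}bab,\\
\delta_{ca}:\quad&uaab\xmapsto{p_{i+1/2}\,p_i}uabb\xmapsto{s_{i-1}}ubab
 \xmapsto{eL}u^{ab}aab,\\
\delta_{cb}:\quad&ubba\xmapsto{s_{i-1}L}\sum_du^{bd}bda
 \xmapsto{p_{i+1/2}}u^{ab}baa\xmapsto{ep_i}u^{ab}bba\xmapsto{s_i}u^{ab}bab.
\end{align*}
Thus $X_i(ucab)=(\delta_{ca}-\delta_{cb})\,u^{ab}(b-a)ab$. Adding~\eqref{first}
and applying~\eqref{reflection} gives $\sigma_{i+\half}(ucab)=(uc)^{ab}ab$. The
formula for $\sigma_{i+1}$ follows from~\eqref{ssigma}.

\emph{The elements $L_r$.} Assume the formulae for $i$, and let $u$ have length
$i-1$. By~\eqref{actsigma}--\eqref{rules}, the terms of~\eqref{rec1}
and~\eqref{rec2}, in order and without their signs, send $uab$ to
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll@{\qquad}|@{\qquad}ll}
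s_iL_is_i:&\sum_cu^{bc}ac&
 s_iL_{i-\half}s_i:&\sum_c(u-u^{bc})ab\\
p_{i+\half}L_ip_{i+1}p_{i+\half}:&\delta_{ab}\sum_cu^{bc}cc&
 L_ip_{i+\half}:&\delta_{ab}\sum_cu^{bc}cb\\
s_iL_ip_{i+\half}:&\delta_{ab}\sum_cu^{bc}bc&
 p_{i+\half}L_ip_ip_{i+\half}:&\delta_{ab}\sum_cu^{bc}bb\\
\sigma_{i+1}:&u^{ab}ba&
 p_{i+\half}L_i:&u^{ab}bb\\
p_{i+\half}L_is_i:&u^{ab}aa&
 \sigma_{i+\half}:&u^{ab}ab.
\end{array}
\]
On the other hand, \eqref{reflection} with the letters renamed gives
\[
(ua)^{bc}=u^{bc}a+\delta_{ab}\,u^{bc}c-\delta_{ab}\,u^{bc}b
+\delta_{ac}\,u^{ab}b-\delta_{ac}\,u^{ab}a.
\]
Substituting this in $\sum_c(ua)^{bc}c$ yields the left column, with the signs
of~\eqref{rec1}. Substituting it in $\sum_c\bigl(ua-(ua)^{bc}\bigr)b$ yields the
right column, with the signs of~\eqref{rec2}. This is~\eqref{actL} for $i+1$.
\end{proof}

The commutation theorem \cite[Theorem~3.8]{En1} now needs no computation.

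\begin{theorem}\label{commute}
The element $\sigma_r$ lies in $\A_r$ and commutes with $\A_{r-\thalf}$. The
element $L_r$ lies in $\A_r$ and commutes with $\A_{r-\half}$. In particular, the
$L_r$ commute with one another.
\end{theorem}

\begin{proof}
By construction $\sigma_{i+\half},\sigma_{i+1},L_{i+\half},L_{i+1}\in\A_{i+1}$.
Since $\sigma_{i+\half}$ and $L_{i+\half}$ do not change the last letter, they lie
in $\A_{i+\half}$ by Lemma~\ref{faithful}(2).

Fix letters $a,b$. The subspace $W=V^{\otimes(i-1)}ab$ is stable under
$\A_{i-\half}$, and on $W$ the element $\sigma_{i+1}$ agrees with the diagonal
action of $(a\,b)$. For $x\in\A_{i-\half}$ and $w\in W$ we therefore have
\[
\sigma_{i+1}xw=(a\,b)xw=x(a\,b)w=x\sigma_{i+1}w.
\]
In the same way, $\sigma_{i+\half}$ agrees on $W$ with the action of $(a\,b)$ on
the first $i-1$ factors, and this commutes with $\A_{i-1}$. For the $L_r$, use
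$V^{\otimes(i-1)}a$ in place of $W$. There $L_i$ agrees with $\sum_c(a\,c)$ acting
diagonally, and $L_{i-\half}$ agrees with $n-\sum_c(a\,c)$ acting on the first
$i-1$ factors.
\end{proof}

\begin{proposition}\label{local}
For $i\ge1$ the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\sigma_{i+\half}^2=\sigma_{i+1}^2=1$ and
$\sigma_{i+\half}\sigma_{i+1}=\sigma_{i+1}\sigma_{i+\half}=s_i$.
\item $\sigma_rp_{i+\half}=p_{i+\half}\sigma_r=p_{i+\half}$ for $r=i+\half,\,i+1$.
\item If $i\ge2$ and $q_i=p_{i-\half}-s_ip_{i-\half}s_i$, then
$\sigma_{i+\half}=(1-q_ip_{i-1}q_i)\,s_{i-1}s_i\sigma_{i-\half}s_is_{i-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This follows from~\eqref{actsigma}, since $u^{ab}=u^{ba}$ and
$(u^{ab})^{ab}=u$.

(2) Both elements fix the words $uaa$ and permute the words $uab$ with $a\ne b$.

(3) For $u$ of length $i-2$, the element $q_i$ multiplies $ucab$ by
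$\delta_{ca}-\delta_{cb}$. So, by~\eqref{reflection},
\[
(1-q_ip_{i-1}q_i)(ucab)=ucab-(\delta_{ca}-\delta_{cb})\,u(a-b)ab=u\,c^{ab}ab.
\]
Composing with~\eqref{first} gives $ucab\mapsto(uc)^{ab}ab$, which is the action of
$\sigma_{i+\half}$.
\end{proof}

\section{A Presentation for Partition Algebras}\label{presentation}

In the next statement $\sigma_{\thalf}$, $s_i$ and $q_i$ are abbreviations for
$1$, $\sigma_{i+\half}\sigma_{i+1}$ and $p_{i-\half}-s_ip_{i-\half}s_i$.

\begin{theorem}\label{main}
For $k\ge1$, the elements $p_t$ $(1\le t\le k)$ and $\sigma_r$ $(2\le r\le k)$
generate the unital $R$--algebra $\A_k$, with the following defining relations.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item \textup{(Involutions)} $\sigma_r^2=1$.
\item \textup{(Braid--like relations)}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma_{i+\half}\sigma_{i+1}=\sigma_{i+1}\sigma_{i+\half}$.
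\item $\sigma_r\sigma_t=\sigma_t\sigma_r$ if $|r-t|\ge\thalf$.
\item $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$.
\end{enumerate}
\item \textup{(Idempotent relations)}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p_i^2=zp_i$ and $p_{i+\half}^2=p_{i+\half}$.
\item $\sigma_rp_{i+\half}=p_{i+\half}\sigma_r=p_{i+\half}$ for $r=i+\half,\,i+1$.
\item $\sigma_{i+\half}p_ip_{i+1}=\sigma_{i+1}p_ip_{i+1}$ and
$p_ip_{i+1}\sigma_{i+\half}=p_ip_{i+1}\sigma_{i+1}$.
\end{enumerate}
\item \textup{(Commutation relations)}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p_rp_t=p_tp_r$ if $|r-t|\ge1$.
\item $\sigma_rp_t=p_t\sigma_r$ if $t\le r-\thalf$ or $t\ge r+1$.
\item $\sigma_{i+\half}p_i\sigma_{i+\half}=\sigma_{i+1}p_{i+1}\sigma_{i+1}$.
\item $\sigma_{i+\half}p_{i-\half}\sigma_{i+\half}=\sigma_ip_{i+\half}\sigma_i$.
\end{enumerate}
\item \textup{(Contraction relations)} $p_tp_{t\pm\half}p_t=p_t$.
\item \textup{(Reflection relations)} For $2\le i\le k-1$,
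\[
\sigma_{i+\half}=(1-q_ip_{i-1}q_i)\,s_{i-1}s_i\sigma_{i-\half}s_is_{i-1}.
\]
\end{enumerate}
\end{theorem}

Relations (E1)--(E5) are those of \cite[Theorem~4.1]{En1}, with evident misprints
corrected as in \cite[Theorem~2.2.4]{CD} and with integer and half--integer
indices treated together. Enyang's (2a)--(2c) are our (E2a) and (E2b). His
(4d)--(4g) are our (E4b), together with the commutations already contained in
(E3b).

\begin{proof}
Call (E1), (E2a), (E2b), (E3b) and (E4b) the \emph{basic} relations. In any algebra
where they hold, the elements $s_i=\sigma_{i+\half}\sigma_{i+1}$ satisfy the first
two relations of (H1), by (E1), (E2a) and (E2b). They satisfy (H2b) by (E3b), and
(H3b) by (E4b). Moreover, given the basic relations, the rest of (E1)--(E5) is
equivalent to the rest of (H1)--(H4):
\begin{itemize}
\item (E2c), (E3a), (E4a) and (E5) are the braid relation, (H2a), (H3a) and (H4).
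\item Multiplication by $\sigma_{i+\half}$ turns (E3c) into (H2c).
\item Conjugation by $\sigma_{i+1}$ turns (E4c) into (H3c).
\item The two sides of (E4d) equal those of (H3d), because by (E4b) the involution
$\sigma_{i+1}$ commutes with $p_{i-\half}$, and $\sigma_{i-\half}$ with
$p_{i+\half}$.
\end{itemize}

Now consider the elements of $\A_k$ defined in \S\ref{jm}. By
Proposition~\ref{local}, the product $\sigma_{i+\half}\sigma_{i+1}$ is the diagram
$s_i$, and (E1), (E2a), (E3b) and (E6) hold. By Theorem~\ref{commute}
and~\eqref{plocal}, so do (E2b) and (E4b). As (H1)--(H4) hold in $\A_k$, the first
paragraph gives all the remaining relations.

Let $\mathcal{E}$ be the algebra defined by (E1)--(E6). We have just obtained a
homomorphism $\phi:\mathcal{E}\to\A_k$. The first paragraph and Theorem~\ref{hr}
give a homomorphism $\psi:\A_k\to\mathcal{E}$ with $s_i\mapsto s_i$ and
$p_t\mapsto p_t$, and $\phi\psi$ is the identity. By (E6) and induction on $i$, the
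image of $\psi$ contains each $\sigma_{i+\half}$, and hence each
$\sigma_{i+1}=\sigma_{i+\half}s_i$. So $\psi$ is surjective, and $\phi$ is an
isomorphism.
\end{proof}

The same proof works with (E6) replaced by any relations, valid in $\A_k$, which
express the $\sigma_{i+\half}$ in terms of the $s_j$ and the $p_t$. In particular,
Enyang's theorem is also true if his recursions are counted among the relations.
Some such addition is necessary.

\begin{proposition}\label{sharp}
Let $k\ge3$, and let $\B_k$ be the $R$--algebra defined by
\textup{(E1)--(E5)} alone.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The $R$--algebras $\B_k$ and $\A_k$ are not isomorphic.
\item The kernel $K$ of the natural surjection $\B_k\to\A_k$ cannot be generated,
as a two--sided ideal, by fewer than $k-2$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be a commutative $R$--algebra with elements
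$\varepsilon_1=1,\varepsilon_2,\dots,\varepsilon_{k-1}$ of square $1$. The
assignment
\[
p_t\mapsto0,\qquad\sigma_{i+\half}\mapsto\varepsilon_i,\qquad
\sigma_{i+1}\mapsto\varepsilon_i
\]
sends each $s_i$ to $1$, respects (E1) and (E2), and turns (E3)--(E5) into $0=0$.
It therefore defines a homomorphism $\chi:\B_k\to C$. The two sides of (E6) are
sent to $\varepsilon_i$ and $\varepsilon_{i-1}$.

(1) Take $C=R$ and $\varepsilon_i=-1$ for $i\ge2$. Then (E6) fails in $\B_k$ for
$i=2$, so $K\ne0$. A surjection between free $R$--modules of the same finite rank
is injective, so there is no isomorphism $\B_k\cong\A_k$.

(2) Take $C=\mathbb{F}_2\oplus\mathfrak{m}$, where $\mathfrak{m}$ has basis
$x_2,\dots,x_{k-1}$, $\mathfrak{m}^2=0$, and $z$ acts as $0$. Put $x_1=0$ and
$\varepsilon_i=1+x_i$. By Theorem~\ref{main}, $\chi(K)$ is spanned by the elements
$x_i-x_{i-1}$, so it equals $\mathfrak{m}$. Since $\mathfrak{m}^2=0$, the images of
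any set of ideal generators of $K$ span $\mathfrak{m}$ over $\mathbb{F}_2$. Finally,
$\dim\mathfrak{m}=k-2$.
\end{proof}

\begin{remark}
As $C$ is commutative, Proposition~\ref{sharp} does not depend on how the index
ranges in the commutation relations of~\cite{En1} are read: the homomorphism $\chi$
respects every relation of the form $xy=yx$.
\end{remark}

\section{Schur--Weyl Duality}\label{duality}

Halverson and Ram \cite[\S3]{HR} define central elements $Z_r$ of the partition
algebras as linear combinations of diagrams, with coefficients polynomial in the
parameter. For $r\ge\thalf$, their Jucys--Murphy elements are
$M_r=Z_r-Z_{r-\half}$. Let $\kappa_m$ be the sum of all transpositions in $\Sym_m$.

\begin{theorem}[{\cite[Theorem~3.35]{HR}}]\label{central}
If $i\ge1$ and $w\in V^{\otimes i}$, then
\begin{align*}
Z_i(w)&=\Bigl(\kappa_n-\tbinom n2+in\Bigr)w,\\
Z_{i+\half}(w\otimes v_n)&=\Bigl(\kappa_{n-1}-\tbinom n2+(i+1)n-1\Bigr)
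(w\otimes v_n).
\end{align*}
\end{theorem}

We can now prove \cite[Theorem~5.5]{En1}.

\begin{theorem}
For $i\ge1$ and every value of the parameter, $M_{i+\half}=L_{i+\half}$ and
$M_{i+1}=L_{i+1}$.
\end{theorem}

\begin{proof}
Put $T=\sum_{j=1}^n(j\;n)=\kappa_n-\kappa_{n-1}+1$. Since $\Sym_{n-1}$ fixes $v_n$,
Theorem~\ref{central} gives
\[
M_{i+\half}(w\otimes v_n)=\bigl((n-T)w\bigr)\otimes v_n,\qquad
M_{i+1}(w\otimes v_n)=T(w\otimes v_n)
\]
for $w\in V^{\otimes i}$. By~\eqref{actL}, these are the values of $L_{i+\half}$
and $L_{i+1}$ on $w\otimes v_n$. All four elements commute with $\Sym_n$, and every
word is in the $\Sym_n$--orbit of a word ending in $v_n$. Hence $M_r$ and $L_r$
agree on $V^{\otimes(i+1)}$ for $r=i+\half,\,i+1$. By Lemma~\ref{faithful}(1), their
coefficients in the diagram basis are equal as polynomials in the parameter.
\end{proof}

\end{document}
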